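# A weight-space proof of the connectedness of cup products for strict polynomial functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Touzé proved that the cup product
$$\operatorname{Ext}^*(F,G)\otimes \operatorname{Ext}^*(X^{(r)},Y^{(r)})\to \operatorname{Ext}^*(F\otimes X^{(r)},G\otimes Y^{(r)})$$
of strict polynomial functors is injective, and bijective in an explicit range of degrees. We give a short proof of the full theorem. An identity of weight spaces shows that, in low degrees, the cup product is already bijective on cochains. No bifunctor cohomology or sum-diagonal adjunction is needed. The same count of weights improves the range when $\deg F\neq\deg G$.

## 1. Introduction

Let $\Bbbk$ be any field of characteristic $p>0$. Fix $r\ge 0$ and put $q=p^r$. A *functor* means a homogeneous strict polynomial functor over $\Bbbk$, possibly with infinite-dimensional values. It is *finite* if its values are finite-dimensional. Hom and Ext are taken in the category of strict polynomial functors, and $X^{(r)}$ is the $r$-th Frobenius twist of $X$.

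For $\lambda\in\mathbb N^m$ put $|\lambda|=\sum\lambda_j$ and
$$\Gamma^\lambda=\Gamma^{\lambda_1}\otimes\dots\otimes\Gamma^{\lambda_m},\qquad S^\lambda=S^{\lambda_1}\otimes\dots\otimes S^{\lambda_m}.$$
Call $\lambda$ *bounded* if all $\lambda_j<q$. A projective functor is *bounded* if it is a quotient of a direct sum of functors $\Gamma^\lambda$ with $\lambda$ bounded. An injective functor is *bounded* if it embeds in a product of functors $S^\lambda$ with $\lambda$ bounded.

Following [T18], let $p(F,r)\in[0,\infty]$ be the supremum of the integers $a$ such that $F$ has a projective resolution whose first $a$ terms are bounded. Define $i(G,r)$ in the same way using injective resolutions.

**Theorem A** (Touzé [T18, Theorem 3.6]). *Let $F,G,X,Y$ be functors such that $F$ is finite and at least one of $G,X$ is finite. The cup product*
$$\operatorname{Ext}^*(F,G)\otimes \operatorname{Ext}^*(X^{(r)},Y^{(r)})\longrightarrow \operatorname{Ext}^*(F\otimes X^{(r)},G\otimes Y^{(r)})$$
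*is injective. It is bijective in degree $k$ in each of the following cases:*

1. *$\deg F<\deg G$ and $k<i(G,r)$;*
2. *$\deg F>\deg G$ and $k<p(F,r)$;*
3. *$\deg F=\deg G$ and $k<p(F,r)+i(G,r)$.*

### Previous work

Injectivity goes back to [T10]. The proof in [T18] is the only proof of Theorem A that I know of. The recent quantum analogue [D, Theorem 3.18] is obtained by adapting it.

That proof passes to the category of strict polynomial bifunctors. It uses the Künneth theorem there, and both sum-diagonal adjunctions on Ext, as in [FFSS]. It describes the cokernel of the cup product as a sum of bifunctor Ext groups in two different ways, with variants for unequal degrees. It then proves two vanishing lemmas of Pirashvili type, starting from [T12, Lemma 2.3]. Finally it shifts dimensions in each variable, passing from one description of the cokernel to the other.

### What is new

The proof below replaces the bifunctor Ext groups, the adjunctions, the decompositions of the cokernel and the vanishing lemmas by one identity of weight spaces:
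$$(G\otimes Y^{(r)})_{(\lambda,\mu)}=G_\lambda\otimes (Y^{(r)})_\mu\qquad(\lambda\text{ bounded},\ |\lambda|\ge\deg G).$$
The cochains that compute Ext are built from weight spaces, and on them the cup product is the inclusion of the right side in the left side. Cases 1 and 2 can therefore be read off on cochains. Case 3 follows from the same two estimates by a long exact sequence.

Two ideas are kept from Touzé. One is evaluation on a direct sum to obtain injectivity, which we need only for Hom. The other is dimension shifting to add the two bounds. The weight identity is a form of the Leibniz rule; compare Ganapathy's Hasse–Schur derivatives [G, §2.6].

Section 2 recalls the foundational facts we use, and Section 3 contains the whole proof. No result of [T10], [T12] or [T18] is used in it. Section 4 is not needed for Theorem A. It recovers Touzé's variant without finiteness hypotheses and strengthens cases 1 and 2 (Theorem B).

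## 2. Standard facts

**Evaluation** ([FS, Theorem 3.2]; see [K, §2] for arbitrary values). For $n\ge d$, evaluation at $\Bbbk^n$ identifies functors of degree $d$ with polynomial representations of degree $d$ of the group scheme $GL_n$. These are the modules over a finite-dimensional algebra, the Schur algebra.

Hence every functor has minimal projective and injective resolutions, whose terms are finite if the functor is finite. A minimal resolution is a direct summand of any other. So the first $p(F,r)$ terms of the minimal projective resolution of $F$ are bounded, and so are the first $i(G,r)$ terms of the minimal injective resolution of $G$.

**Weights** ([FS, Theorem 2.10 and Corollary 2.12]). Under the diagonal torus, $H(\Bbbk^m)$ is the direct sum of its weight spaces $H_\lambda$, $\lambda\in\mathbb N^m$, where $|\lambda|=\deg H$. For any vector space $U$,
$$\operatorname{Hom}(U\otimes\Gamma^\lambda,H)\cong\operatorname{Hom}_\Bbbk(U,H_\lambda),\qquad \operatorname{Hom}(H,U\otimes S^\lambda)\cong\operatorname{Hom}_\Bbbk(H_\lambda,U).\tag{1}$$
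The first map evaluates at $e_1^{\otimes\lambda_1}\otimes\dots\otimes e_m^{\otimes\lambda_m}$. The second, its dual, takes the coefficient of $e_1^{\lambda_1}\otimes\dots\otimes e_m^{\lambda_m}$. These formulas are usually stated for $U=\Bbbk$ and $H$ finite. The general case follows by choosing a basis of $U$ and writing $H$ as the union of its finite subfunctors.

By (1), the $\Gamma^\lambda$ are projective generators and the $S^\lambda$ are injective cogenerators. A sum or product of copies of a finite functor $H$ has the form $U\otimes H$. Thus every projective functor is a summand of a finite sum of functors $U\otimes\Gamma^\lambda$, and every injective functor is a summand of a finite sum of functors $U\otimes S^\lambda$. The $\lambda$ can be taken bounded if the functor is bounded, and the $U$ finite-dimensional if it is finite.

Write $(\lambda,\mu)$ for the concatenation of two tuples. Since $\Gamma^\lambda\otimes\Gamma^\mu=\Gamma^{(\lambda,\mu)}$ and $S^\lambda\otimes S^\mu=S^{(\lambda,\mu)}$, tensor products of projectives are projective, and tensor products of injectives are injective.

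**Linear algebra.** For vector spaces, the injection
$$\operatorname{Hom}_\Bbbk(U_1,U_2)\otimes\operatorname{Hom}_\Bbbk(U_3,U_4)\longrightarrow\operatorname{Hom}_\Bbbk(U_1\otimes U_3,U_2\otimes U_4)\tag{2}$$
is bijective if $U_1$ and at least one of $U_2,U_3$ are finite-dimensional.

## 3. Proof of Theorem A

Fix $n\ge1$ at least as large as the degrees of $F,G,X^{(r)},Y^{(r)}$, and let $V,W$ be two copies of $\Bbbk^n$. Below, $A,B,M,N$ are functors of degree at most $n$. Inserting or deleting zeros, we take the tuples $\lambda,\mu$ in $\mathbb N^n$. There is an inclusion
$$B_\lambda\otimes N_\mu\subset B(V)\otimes N(W)\subset (B\otimes N)(V\oplus W).$$

**Lemma 1.** *If $N=Y^{(r)}$, $\lambda$ is bounded and $|\lambda|\ge\deg B$, then $(B\otimes N)_{(\lambda,\mu)}=B_\lambda\otimes N_\mu$ for all $\mu$.*

*Proof.* We have
$$(B\otimes N)_{(\lambda,\mu)}=\bigoplus_{\alpha+\beta=\lambda,\ \ \alpha'+\beta'=\mu}B_{(\alpha,\alpha')}\otimes N_{(\beta,\beta')}.\tag{3}$$
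Twisting multiplies weights by $q$. So in a nonzero summand the entries of $\beta$ are divisible by $q$ and smaller than $q$. Hence $\beta=0$ and $\alpha=\lambda$. Then $|\alpha'|=\deg B-|\lambda|\le0$, so $\alpha'=0$. The only summand left is $B_{(\lambda,0)}\otimes N_{(0,\mu)}=B_\lambda\otimes N_\mu$. ∎

In the next two lemmas, $A$ and at least one of $B,M$ are finite. We consider the tensor product of morphisms,
$$\tau:\operatorname{Hom}(A,B)\otimes\operatorname{Hom}(M,N)\longrightarrow\operatorname{Hom}(A\otimes M,B\otimes N).$$

**Lemma 2.** *The map $\tau$ is bijective in each of the following cases:*

(a) *$A$ is bounded projective, $M$ is projective, $N=Y^{(r)}$, and $\deg A\ge\deg B$;*

(b) *$B$ is bounded injective, $N$ is injective, $M=X^{(r)}$, and $\deg A\le\deg B$.*

*Proof.* (a) By additivity we may take $A=U\otimes\Gamma^\lambda$ with $\lambda$ bounded, and $M=U'\otimes\Gamma^\mu$. By (1) and Lemma 1, $\tau$ is the bijection (2):
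$$\operatorname{Hom}_\Bbbk(U,B_\lambda)\otimes\operatorname{Hom}_\Bbbk(U',N_\mu)\longrightarrow\operatorname{Hom}_\Bbbk(U\otimes U',B_\lambda\otimes N_\mu).$$

(b) We may take $B=U\otimes S^\lambda$ with $\lambda$ bounded, and $N=U'\otimes S^\mu$. By (1) and Lemma 1 applied to $A\otimes M$, $\tau$ is the bijection (2):
$$\operatorname{Hom}_\Bbbk(A_\lambda,U)\otimes\operatorname{Hom}_\Bbbk(M_\mu,U')\longrightarrow\operatorname{Hom}_\Bbbk(A_\lambda\otimes M_\mu,U\otimes U').\qquad∎$$

**Lemma 3.** *The map $\tau$ has a retraction that is natural in $A,B,M,N$.*

*Proof.* Given $\varphi:A\otimes M\to B\otimes N$, let $\rho(\varphi)$ be the composite
$$A(V)\otimes M(W)\hookrightarrow(A\otimes M)(V\oplus W)\xrightarrow{\ \varphi\ }(B\otimes N)(V\oplus W)\twoheadrightarrow B(V)\otimes N(W).$$
It is $GL(V)\times GL(W)$-equivariant. By (2) we can write it as a finite sum $\sum f_j\otimes g_j$ of tensor products of linear maps. Take such a sum with the fewest terms. The $g_j$ are then linearly independent, so each $f_j$ is $GL(V)$-equivariant. Likewise each $g_j$ is $GL(W)$-equivariant. By the evaluation equivalence, $\rho(\varphi)\in\operatorname{Hom}(A,B)\otimes\operatorname{Hom}(M,N)$. By construction $\rho$ is natural and $\rho(f\otimes g)=f\otimes g$. ∎

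**Proof of Theorem A.** Put $M=X^{(r)}$ and $N=Y^{(r)}$. Take minimal projective resolutions $P\to F$ and $Q\to M$, and minimal injective resolutions $G\to J$ and $N\to K$. Then $P\otimes Q$ is a projective resolution of $F\otimes M$, and $J\otimes K$ is an injective resolution of $G\otimes N$. With the usual Koszul signs, the cup product is induced by either of the chain maps
$$\tau:\operatorname{Hom}(P,G)\otimes\operatorname{Hom}(Q,N)\longrightarrow\operatorname{Hom}(P\otimes Q,G\otimes N),\tag{4}$$
$$\tau:\operatorname{Hom}(F,J)\otimes\operatorname{Hom}(M,K)\longrightarrow\operatorname{Hom}(F\otimes M,J\otimes K).\tag{5}$$
(Both map by quasi-isomorphisms to $\operatorname{Hom}(P,J)\otimes\operatorname{Hom}(Q,K)\to\operatorname{Hom}(P\otimes Q,J\otimes K)$.) By minimality, all components of (4) and (5) satisfy the finiteness assumption of Lemmas 2 and 3.

*Injectivity.* By Lemma 3, (4) and (5) are split injections of complexes. So the cup product is injective. Its cokernel, which we denote by $C^*(G)$, is the cohomology of the cokernel of (4), and also of the cokernel of (5).

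*Cases 1 and 2.* If $\deg F\ge\deg G$, Lemma 2(a) shows that (4) is bijective in degrees less than $p(F,r)$. If $\deg F\le\deg G$, Lemma 2(b) shows that (5) is bijective in degrees less than $i(G,r)$. Thus
$$C^k(G)=0\quad\text{if }\deg F\ge\deg G\text{ and }k<p(F,r),\tag{6}$$
$$C^k(G)=0\quad\text{if }\deg F\le\deg G\text{ and }k<i(G,r).\tag{7}$$

*Case 3.* The cokernel of (4) is an exact functor of $G$, being a natural direct summand of the target. So $C^*$ takes short exact sequences to long exact sequences.

Choose an integer $b$ with $0\le b\le i(G,r)$ and $k-b<p(F,r)$. Cut $J$ into short exact sequences
$$0\to G_j\to J^j\to G_{j+1}\to0,\qquad G_0=G.$$
Their terms have the same degree as $F$, and are finite if $G$ is. For $j<b$ the injective $J^j$ is bounded, so $i(J^j,r)=\infty$ and $C^*(J^j)=0$ by (7). Therefore
$$C^k(G)\cong C^{k-1}(G_1)\cong\dots\cong C^{k-b}(G_b),$$
and the last group is zero by (6). ∎

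## 4. Complements

### 4.1. The variant without finiteness hypotheses

Touzé also states the theorem for arbitrary $F,G,X,Y$ [T18, §3.2]. The source is then the bifunctor group $\operatorname{Ext}^*(F\boxtimes X^{(r)},G\boxtimes Y^{(r)})$, where $(A\boxtimes M)(V,W)=A(V)\otimes M(W)$, and the map is restriction to $V=W$.

The same proof gives this statement. Take the source of $\tau$ to be $\operatorname{Hom}(A\boxtimes M,B\boxtimes N)$. Finiteness was used only to apply (2), and both applications become unnecessary:

- In Lemma 2, the two-variable form of (1) identifies the source of $\tau$ directly with $\operatorname{Hom}_\Bbbk(U\otimes U',B_\lambda\otimes N_\mu)$ in case (a), and with $\operatorname{Hom}_\Bbbk(A_\lambda\otimes M_\mu,U\otimes U')$ in case (b).
- In Lemma 3, the composite $\rho(\varphi)$, for varying $V$ and $W$, is already a morphism of bifunctors. Naturality in $V$ and $W$ gives $\rho\tau=\mathrm{id}$.

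The sources of (4) and (5) become $\operatorname{Hom}(P\boxtimes Q,G\boxtimes N)$ and $\operatorname{Hom}(F\boxtimes M,J\boxtimes K)$. They compute the bifunctor Ext group, because $P\boxtimes Q$ is a projective resolution and $J\boxtimes K$ is an injective resolution. The rest of the proof is unchanged.

### 4.2. A larger range for unequal degrees

When $\deg F\ne\deg G$, the source of the cup product is zero, so cases 1 and 2 are vanishing statements. Their range does not depend on how far apart the two degrees are. Formula (3) gives a range that does.

Put $h(\lambda)=\sum_j\lfloor\lambda_j/q\rfloor$. For $t\ge1$, let $p_t(F,r)$ be the supremum of the integers $a$ such that $F$ has a projective resolution whose first $a$ terms are summands of direct sums of functors $\Gamma^\lambda$ with $h(\lambda)<t$. Define $i_t(G,r)$ in the same way with injective resolutions and the $S^\lambda$. These numbers are nondecreasing in $t$. For $t=1$ they are $p(F,r)$ and $i(G,r)$.

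**Theorem B.** *Let $F,G,X,Y$ be arbitrary functors and let $t\ge1$. Then $\operatorname{Ext}^k(F\otimes X^{(r)},G\otimes Y^{(r)})=0$ in each of the following cases:*

1. *$\deg G-\deg F>(t-1)q$ and $k<i_t(G,r)$;*
2. *$\deg F-\deg G>(t-1)q$ and $k<p_t(F,r)$.*

*Proof.* Suppose that $N$ is an $r$-th Frobenius twist. In a nonzero summand of (3) we have $|\alpha|\le\deg B$ and $|\beta|\le q\,h(\lambda)$. Hence
$$(B\otimes N)_{(\lambda,\mu)}=0\qquad\text{if } h(\lambda)<t\text{ and }|\lambda|-\deg B>(t-1)q.$$

In case 2, choose a projective resolution $P$ of $F$ whose terms $P_0,\dots,P_k$ are as in the definition of $p_t$. Let $Q$ be any projective resolution of $X^{(r)}$. By (1) and the vanishing above, the complex $\operatorname{Hom}(P\otimes Q,G\otimes Y^{(r)})$ is zero in degree $k$.

In case 1, choose an injective resolution $J$ of $G$ with $J^0,\dots,J^k$ as in the definition of $i_t$, and any injective resolution $K$ of $Y^{(r)}$. For the same reason, $\operatorname{Hom}(F\otimes X^{(r)},J\otimes K)$ is zero in degree $k$. ∎

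**Example.** Let $r\ge1$ and $F=\Lambda^d$, and suppose that $d-\deg G=tq$ with $t\ge1$. Since $p(\Lambda^d,r)=q-1$ [T18, §7], Theorem A gives vanishing for $k<q-1$. Theorem B gives vanishing for $k<t(q-1)$.

Indeed, the dual of the reduced bar construction of the symmetric algebra gives a projective resolution $P$ of $\Lambda^d$ in which $P_a$ is the sum of the $\Gamma^\lambda$ over the compositions $\lambda$ of $d$ into $d-a$ positive parts (see [To]). For such $\lambda$,
$$a=\sum_j(\lambda_j-1)\ge(q-1)\,h(\lambda).$$
So $p_t(\Lambda^d,r)\ge t(q-1)$.

This range is sharp. Take $d=tq$, $G=X=\Bbbk$ and $Y=\Lambda^t$. The only composition with positive parts that is a weight of $Y^{(r)}$ is $(q,\dots,q)$, with $t$ parts, and its weight space is a line. Thus $\operatorname{Hom}(P,Y^{(r)})$ is a single copy of $\Bbbk$ in degree $t(q-1)$, and $\operatorname{Ext}^{t(q-1)}(\Lambda^{tq},Y^{(r)})\ne0$.
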